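# Sharp exceptional sets in the projection theorem for macroscopic Hausdorff dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E\subset\mathbb R^d$ have macroscopic Hausdorff dimension $s$. We prove that its projection to an $m$-plane has macroscopic dimension $\min\{s,m\}$ outside a set of planes of Hausdorff dimension at most $m(d-m)-|s-m|$. This bound is attained for all $1\le m<d$ and $0\le s<d$. A projection can lower or raise the macroscopic dimension, and we characterise the sets of planes on which each can happen. The first characterisation is a two-way transference to the classical projection problem for compact sets. The second is an explicit covering condition.

## 1. Introduction

Balls $B(x,r)$ are closed. Put $S_0=B(0,1)$ and $S_n=B(0,2^n)\setminus B(0,2^{n-1})$ for $n\ge1$. For a subset $F$ of a Euclidean space and $t>0$, let
$$
h^t(F)=\inf\Big\{\sum_i r_i^t: F\subset\bigcup_iB(x_i,r_i),\ r_i\ge1\Big\},\qquad
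M^t(F)=\sum_{n\ge0}2^{-nt}h^t(F\cap S_n).
$$
The *macroscopic Hausdorff dimension* of Barlow and Taylor [1] is
$$\operatorname{Dim}F=\inf\{t>0:M^t(F)<\infty\}.$$
Requiring the centres to lie in $S_n$, as in [3], changes each term by a factor of at most $2^t$.

We write $\dim$, $\mathcal H^t$ and $\mathcal H^t_\infty$ for the usual Hausdorff dimension, measure and content, defined with diameters, and we set $\dim\emptyset=0$. Throughout, $1\le m<d$. The Grassmannian $G=G(d,m)$ carries its invariant probability measure and the metric $\|\pi_V-\pi_W\|$, where $\pi_V$ is the orthogonal projection onto $V$.

### Previous results

Daw and Seuret [3] obtained the planar case of the following analogue of Marstrand's theorem: for a Borel set $E\subset\mathbb R^d$,
$$\operatorname{Dim}\pi_VE=\min\{\operatorname{Dim}E,m\}\quad\text{for almost every }V\in G.\tag{1}$$
Li and Xi [9] recently proved (1) for all $d$ and $m$, as the endpoint of a projection theorem for macroscopic intermediate dimensions. Glasscock [7] proved almost-everywhere results for the counting and mass dimensions, extending work of Lima and Moreira. To my knowledge, (1) is the best previous result for $\operatorname{Dim}$, and no bound on the dimension of its exceptional set was known.

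There are two kinds of exceptional planes, because projections can increase large-scale dimensions (compare [7]). For example, $\{(n,2^n):n\in\mathbb N\}$ has macroscopic dimension $0$ and projects onto $\mathbb N$. So the assertion in [3] that Lipschitz maps do not increase $\operatorname{Dim}$ is incorrect. We use no result from [3] or [9].

### New results

**Theorem 1.** *Let $E\subset\mathbb R^d$ be any set, and let $s=\operatorname{Dim}E$. The set*
$$\mathcal E=\{V\in G:\operatorname{Dim}\pi_VE\ne\min\{s,m\}\}$$
*is null, and*
$$\dim\mathcal E\le m(d-m)-|s-m|.\tag{2}$$
*If $s>m$, the same bound holds for the larger set $\{V:M^m(\pi_VE)<\infty\}$.*

*For every $0\le s<d$, equality holds in (2) for some $E\subset\mathbb Z^d$ with $\operatorname{Dim}E=s$. If $s=d$, then $\mathcal E$ is empty.*

Dimension drops are controlled by a single compact set, which works for all linear maps at once.

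**Theorem 2 (transference).** *For every $E\subset\mathbb R^d$ there is a nonempty compact $K\subset\mathbb R^d$ with $\dim K=\operatorname{Dim}E$ such that, for every linear map $L$ from $\mathbb R^d$ to a Euclidean space and every $t>0$,*
$$M^t(LE)<\infty\ \Longrightarrow\ \mathcal H^t(LK)=0.$$
*In particular, $\operatorname{Dim}LE\ge\dim LK$ for every $L$.*

There is also a converse.

**Theorem 3 (where the dimension can drop).** *Let $0\le s\le d$, $t>0$ and $\Gamma\subset G$. The following are equivalent.*

1. *Some $E\subset\mathbb R^d$ with $\operatorname{Dim}E=s$ satisfies $\operatorname{Dim}\pi_VE<t$ for all $V\in\Gamma$.*
2. *There are a nonempty compact $K\subset\mathbb R^d$ with $\dim K=s$ and countably many compact sets $\Gamma_j\subset G$ covering $\Gamma$, such that $\sup_{V\in\Gamma_j}\dim\pi_VK<t$ for each $j$.*

*In the first condition one may take $E\subset\mathbb Z^d$.*

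Let $T_{d,m}(s,t)$ be the supremum of $\dim\{V:\dim\pi_VX<t\}$ over analytic sets $X\subset\mathbb R^d$ with $\dim X=s$. Finding this function is the classical exceptional set problem.

**Corollary 4.** *For $0<s\le d$ and $0<t\le\min\{s,m\}$,*
$$\sup_{\operatorname{Dim}E=s}\ \dim\{V\in G:\operatorname{Dim}\pi_VE<t\}=T_{d,m}(s,t).$$

For $\max\{0,s-d+m\}<t\le\min\{s,m\}$, Ren and Wang [11] (for $d=2$) and Cholak, Csörnyei, Lutz, Lutz, Mayordomo and Stull [2] (for all $d$) showed that
$$
\begin{aligned}
T_{d,1}(s,t)&=d-2-\lfloor s-t\rfloor+\max\{0,\lfloor s-t\rfloor+2t-s\},\\
T_{d,d-1}(s,t)&=\max\{\lceil t\rceil-1,\ 2t-s\}.
\end{aligned}
$$
These are therefore also the sharp macroscopic bounds for lines and hyperplanes. For other $m$ we do not compute $T_{d,m}$ in general, but Corollary 4 shows that the macroscopic and classical problems have the same answer.

To describe increases in dimension, define for a unit vector $u$ and $\rho>0$
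$$Z(u,\rho)=\{V\in G:|\pi_Vu|\le\rho\}.$$
Call $\Gamma\subset G$ **$s$-thin** if there is a countable family $(u_i,\rho_i)$ such that $\sum_i\rho_i^a<\infty$ for every $a>s$, and each $V\in\Gamma$ lies in $Z(u_i,\rho_i)$ for infinitely many $i$.

**Theorem 5 (where the dimension can rise).** *Let $0\le s<m$ and $\Gamma\subset G$. The following are equivalent.*

1. *$\Gamma$ is $s$-thin.*
2. *Some $E\subset\mathbb R^d$ with $\operatorname{Dim}E=s$ satisfies $\operatorname{Dim}\pi_VE>s$ for all $V\in\Gamma$.*
3. *Some closed $E\subset\mathbb R^d$ with $\operatorname{Dim}E=s$ satisfies $\pi_VE=V$ for all $V\in\Gamma$.*

*The maximum Hausdorff dimension of an $s$-thin set is $m(d-m-1)+s$.*

In the planar setting of [3] we obtain the following.

**Corollary 6.** *Let $E\subset\mathbb R^2$ and $s=\operatorname{Dim}E$. Then*
$$
\begin{aligned}
\dim\{V:\operatorname{Dim}\pi_VE<t\}&\le\max\{2t-s,0\}&&\text{if }0<t\le\min\{s,1\},\\
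\dim\{V:\operatorname{Dim}\pi_VE>s\}&\le s&&\text{if }s<1.
\end{aligned}
$$
*For all such $s$ and $t$, each bound is attained by a subset of $\mathbb Z^2$.*

Section 7 gives two further applications, to Baire category and to restricted families of projections.

## 2. Tools

### Cited results

**(A) Classical projection theorems** (Marstrand, Kaufman, Mattila, Falconer; see [10, Chapters 4 and 5]). Let $K\subset\mathbb R^d$ be compact with $\dim K=s$. Then $\dim\pi_VK=\min\{s,m\}$ for almost every $V$. Moreover,
$$
\begin{aligned}
\dim\{V:\dim\pi_VK<s\}&\le m(d-m)-(m-s)&&\text{if }s\le m,\\
\dim\{V:\mathcal H^m(\pi_VK)=0\}&\le m(d-m)-(s-m)&&\text{if }s>m.
\end{aligned}
$$

**(B) Random covering sets** (Feng, Järvenpää, Järvenpää and Suomala [5, Theorem 1.1(c)], with $f(x,y)=x+y$). Let $(\Omega_n)$ be a sequence of nonempty open subsets of a fixed ball in $\mathbb R^d$. Let $x_n$ be independent and uniform in $[0,1]^d$. Then, almost surely,
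$$\dim\limsup_n(x_n+\Omega_n)=\inf\Big\{0\le t\le d:\sum_n\mathcal H^t_\infty(\Omega_n)<\infty\Big\},$$
where $\inf\emptyset=d$.

**(C) Inner regularity** (Davies [4]). The Hausdorff dimension of an analytic subset of a Euclidean space is the supremum of the dimensions of its compact subsets.

### Elementary facts

Both $h^t$ and $M^t$ are monotone, countably subadditive, and finite on bounded sets, and $h^t$ is translation invariant. Radii above $2^n$ are never needed to cover $F\cap S_n$, so $M^t(F)$ is nonincreasing in $t$. Volume comparison gives $\operatorname{Dim}V=m$ for $V\in G$. Put $c_t=(1-2^{-t})^{-1}$, and let $U$ be the open unit ball of $\mathbb R^d$.

**Lemma 7.** *Let $t>0$.*

(a) *$\mathcal H^t_\infty(F)\le2^th^t(F)$. If $F'\subset F+B(0,c)$, then $h^t(F')\le(1+c)^th^t(F)$.*

(b) *For each $\lambda\ge1$, $M^t(F)$ is finite if and only if $\sum_n2^{-nt}h^t(F\cap B(0,\lambda2^n))$ is finite.*

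(c) *If $|x|\ge R>0$ for all $x\in F$, then $M^t(F)\le c_tR^{-t}h^t(F)$.*

(d) *If $F\subset\mathbb R^d$ is bounded and $t\le d$, then $2^{-t}h^t(F)\le\mathcal H^t_\infty(F+U)\le4^th^t(F)$.*

*Proof.* (a) A ball of radius $r\ge1$ has diameter $2r$, and $r+c\le(1+c)r$.

(b) The series dominates $M^t(F)$. Conversely, take an integer $p\geq0$ with $\lambda\le2^p$. The series is at most
$$\sum_n2^{-nt}\sum_{k\le n+p}h^t(F\cap S_k)\le2^{pt}c_tM^t(F).$$

(c) Only shells with $2^n\ge R$ meet $F$, and $h^t(F\cap S_n)\le h^t(F)$.

(d) The upper bound follows from (a). For the lower bound, cover $F+U$ by sets of diameters $r_i$, and enclose these in balls $B(x_i,r_i)$. Let
$$F'=F\setminus\bigcup_{r_i\ge1}B(x_i,2r_i),$$
and let $Q$ be a maximal subset of $F'$ with mutual distances at least $2$. The balls $q+U$, $q\in Q$, are disjoint and miss every $B(x_i,r_i)$ with $r_i\ge1$. Comparing volumes gives
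$$\#Q\le\sum_{r_i<1}r_i^d\le\sum_{r_i<1}r_i^t.$$
The balls $B(q,2)$, together with the balls $B(x_i,2r_i)$ with $r_i\ge1$, cover $F$. Hence $h^t(F)\le2^t\sum_ir_i^t$. ∎

By (a) and (b), the finiteness of $M^t(F)$ is unchanged when $F$ is replaced by a set at finite Hausdorff distance. So rounding the points of $E$ to $\mathbb Z^d$ changes neither $\operatorname{Dim}E$ nor any $\operatorname{Dim}\pi_VE$. It therefore suffices to construct our examples in $\mathbb R^d$.

**Lemma 8.** *For every nonempty analytic $X\subset\mathbb R^d$ there is a nonempty compact $K$ with $\dim K=\dim X$ such that $\mathcal H^t(LX)=0$ implies $\mathcal H^t(LK)=0$, for all linear $L$ and all $t>0$.*

*Proof.* By (C), choose compact sets $X_j\subset X$ with $\dim X_j\to\dim X$. Choose $\varepsilon_j>0$ with $\varepsilon_jX_j\subset B(0,1/j)$. Take $K=\{0\}\cup\bigcup_j\varepsilon_jX_j$. ∎

## 3. From unbounded sets to compact sets

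The idea is to rescale each shell of $E$ to unit size and use the resulting sets to generate a random covering set.

*Proof of Theorem 2.* For a linear map $L$, put
$$P^t(L)=\sum_n2^{-nt}h^t\big(L(E\cap S_n)\big).$$
Since $L(E\cap S_n)\subset LE\cap B(0,\|L\|2^n)$, Lemma 7(b) gives
$$M^t(LE)<\infty\ \Longrightarrow\ P^t(L)<\infty.\tag{3}$$
Let $s=\operatorname{Dim}E$. We construct a compact $K$ of dimension $s$ such that, for all $L$ and $t>0$,
$$P^t(L)<\infty\ \Longrightarrow\ \mathcal H^t(LK)=0.\tag{4}$$

If $s=0$, take $K=\{0\}$. Otherwise $E$ meets infinitely many shells. For the corresponding indices $n$, let
$$\Omega_n=2^{-n}\big((E\cap S_n)+U\big).$$
These are nonempty open subsets of $B(0,2)$. By Lemma 7(d), for $0<t\le d$ the series $\sum_n\mathcal H^t_\infty(\Omega_n)$ converges exactly when $M^t(E)<\infty$. By (B), we can fix points $x_n$ such that the $G_\delta$ set
$$X=\limsup_n(x_n+\Omega_n)$$
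has dimension $s$. This choice does not depend on $L$ or $t$.

For every $L$, $t$ and $N$, Lemma 7(a) gives
$$
\mathcal H^t_\infty(LX)\le\sum_{n\ge N}\mathcal H^t_\infty(L\Omega_n)
\le2^t(1+\|L\|)^t\sum_{n\ge N}2^{-nt}h^t\big(L(E\cap S_n)\big).
$$
If $P^t(L)<\infty$, the right side tends to $0$ as $N\to\infty$, so $\mathcal H^t(LX)=0$. Lemma 8 now provides $K$ satisfying (4). ∎

*Proof of Theorem 3, 1 ⇒ 2.* Take $K$ as above. By Lemma 7(a),
$$h^q(\pi_W(E\cap S_n))\le(1+2^n\|\pi_V-\pi_W\|)^q\,h^q(\pi_V(E\cap S_n)).$$
So each term of $P^q(\pi_V)$ is continuous in $V$, and the sum is lower semicontinuous. The sets
$$\{V:P^q(\pi_V)\le N\},\qquad q\in\mathbb Q\cap(0,t),\ N\in\mathbb N,$$
are therefore compact. They cover $\Gamma$ by (3). On each of them, $\dim\pi_VK\le q<t$ by (4). ∎

## 4. From compact sets to unbounded sets

We place large dilates of $K$ along a moment curve. This keeps all but finitely many of them away from the kernel of any given projection, at a cost that is only logarithmic in the index.

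*Proof of Theorem 3, 2 ⇒ 1.* After scaling, assume $K\subset B(0,1)$. For each $j$ choose a positive $q_j<t$ with $q_j>\sup_{V\in\Gamma_j}\dim\pi_VK$. Enumerate the pairs
$$(\{\pi_V:V\in\Gamma_j\},\,q_j)\qquad\text{and}\qquad(\{\mathrm{Id}\},\,s+1/i),\quad i\geq1,$$
as a single list $(\Lambda_j,t_j)_{j\ge1}$. Each $\Lambda_j$ is a compact set of linear maps of norm $1$, and $\mathcal H^{t_j}(LK)=0$ for $L\in\Lambda_j$.

*Step 1: uniformity.* We claim that, for each $j$,
$$\lim_{R\to\infty}\ \sup_{L\in\Lambda_j}R^{-t_j}h^{t_j}(R\,LK)=0.\tag{5}$$
Given $\varepsilon>0$ and $L_0\in\Lambda_j$, cover the compact set $L_0K$ by finitely many open balls with $\sum r_i^{t_j}<\varepsilon$. The same balls cover $LK$ for all $L$ near $L_0$. Once $R\min_i r_i\ge1$, their dilates are admissible in the definition of $h^{t_j}$, and so $R^{-t_j}h^{t_j}(R\,LK)<\varepsilon$. Compactness of $\Lambda_j$ proves (5).

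*Step 2: construction.* Choose $R_k\ge1$ with $R_{k+1}\ge2R_k$ and
$$R_k^{-t_j}h^{t_j}(R_kLK)\le2^{-k}\qquad\text{for all }j\le k,\ L\in\Lambda_j.$$
Set $\lambda_k=1+\log k$ and
$$v_k=(\lambda_k,\lambda_k^2,\dots,\lambda_k^d),\qquad E_k=R_k(v_k+K),\qquad E=\bigcup_{k\ge1}E_k.$$

*Step 3: upper bounds.* Fix $j$ and $L\in\Lambda_j$. Since $L\ne0$, the vector-valued polynomial $\sum_{i=1}^d\lambda^iLe_i$ is nonconstant. Hence $|Lv_k|\to\infty$. For all large $k$, every point of $LE_k$ therefore has norm at least $R_k$, and Lemma 7(c) gives
$$M^{t_j}(LE_k)\le c_{t_j}2^{-k}.$$
The remaining sets $LE_k$ are bounded and finite in number, so $M^{t_j}(LE)<\infty$. Thus $\operatorname{Dim}\pi_VE<t$ for $V\in\Gamma$. The pairs containing the identity give $\operatorname{Dim}E\le s$.

*Step 4: lower bound.* Let $0<a<s$, so that $\mathcal H^a_\infty(K)>0$. Let $p_k$ be the least integer with $2^{p_k}\ge2|v_k|R_k$. These integers are strictly increasing, and $E_k\subset B(0,2^{p_k})$. By Lemma 7(a),
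$$
2^{-p_ka}h^a\big(E\cap B(0,2^{p_k})\big)
\ge(4|v_k|R_k)^{-a}\,2^{-a}R_k^a\,\mathcal H^a_\infty(K)
=\frac{\mathcal H^a_\infty(K)}{(8|v_k|)^a}.
$$
Since $|v_k|\le\sqrt d\,(1+\log k)^d$, the sum over $k$ diverges. Lemma 7(b) gives $M^a(E)=\infty$. Hence $\operatorname{Dim}E=s$. ∎

Taking $\Gamma=\emptyset$ shows in particular that $\mathbb Z^d$ has subsets of every macroscopic dimension in $[0,d]$.

*Proof of Corollary 4.* Theorem 2 gives the inequality $\le$.

For the converse, let $X$ be analytic with $\dim X=s$, and take $K$ from Lemma 8. For rational $q\in(0,t)$, let $N_q=\{V:\mathcal H^q(\pi_VK)=0\}$. Then
$$\{V:\dim\pi_VX<t\}\subset\bigcup_qN_q.$$
The function $V\mapsto\mathcal H^q_\infty(\pi_VK)$ is upper semicontinuous, because an open cover of $\pi_VK$ also covers nearby projections. So $N_q$ is a $G_\delta$ set. By (C), it contains countably many compact sets whose union has dimension $\dim N_q$.

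Apply Theorem 3 to all these compact sets, for all $q$. We obtain $E$ with $\operatorname{Dim}E=s$ and
$$\dim\{V:\operatorname{Dim}\pi_VE<t\}\ge\dim\{V:\dim\pi_VX<t\}.\qquad∎$$

## 5. Projections that increase dimension

A distant ball $B(x,r)$ has apparent size $r/|x|$ when seen from the origin. After projection its apparent size is $r/|\pi_Vx|$. Many balls can be magnified slightly at the same time, and the next lemma controls their total effect. Its proof uses the standard method of rounding a fractional cover by random sampling.

**Lemma 9.** *Let $u_i$ be unit vectors, and let $\rho_i>0$ satisfy $\sum_i\rho_i^a<\infty$ for all $a>s$. Put $D_i(V)=\max\{\rho_i,|\pi_Vu_i|\}$. There is an $s$-thin set $\Gamma^*$ such that*
$$\sum_i\Big(\frac{\rho_i}{D_i(V)}\Big)^t<\infty\qquad\text{for all }V\notin\Gamma^*\text{ and }t>s.$$

*Proof.* Let $I_k=\{i:\rho_i\le2^{-k}\}$. For each $a>s$, the sum $\sum_{i\in I_k}\rho_i^a$ tends to $0$ as $k\to\infty$. So we can choose $k_0\geq1$ and exponents $a_k>s$, with $a_k\to s$, such that $\sum_{i\in I_k}\rho_i^{a_k}\le1$ for $k\ge k_0$.

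For these $k$ and for $i\in I_k$, put $w_{ik}=(2^k\rho_i)^{a_k}$. The total weight $W_k=\sum_{i\in I_k}w_{ik}$ is at most $2^{ka_k}$. Define
$$f_k(V)=\sum_{i\in I_k:\ V\in Z(u_i,2^{-k})}w_{ik},\qquad Y_k=\{V:f_k(V)\ge k^{-2}\},\qquad\Gamma^*=\limsup_kY_k.$$

*The set $\Gamma^*$ is $s$-thin.* Suppose $Y_k\ne\emptyset$, and let $Q$ be a maximal $2^{-k}$-separated subset of $Y_k$. Then $\#Q\le e^{Ck}$, with $C$ depending only on $d$. Draw
$$N_k=\lceil(C+1)k^32^{ka_k}\rceil$$
indices independently from $I_k$, choosing $i$ with probability $w_{ik}/W_k$.

For a fixed $V\in Q$, each draw satisfies $V\in Z(u_i,2^{-k})$ with probability at least $k^{-2}2^{-ka_k}$. The probability that some $V\in Q$ is missed by all draws is thus at most $e^{Ck}e^{-(C+1)k}<1$. Hence $Q$ is covered by $N_k$ sets $Z(u_i,2^{-k})$, and $Y_k$ is covered by the corresponding sets $Z(u_i,2^{1-k})$.

For every $a>s$ we have $\sum_kN_k2^{(1-k)a}<\infty$, since $a_k\to s$. These covers together show that $\Gamma^*$ is $s$-thin.

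*Convergence outside $\Gamma^*$.* Let $V\notin\Gamma^*$ and $t>s$. Choose $k_1\ge k_0$ such that $V\notin Y_k$ and $a_k\le t$ for all $k\ge k_1$. The indices with $D_i(V)>2^{-k_1}$ contribute at most $2^{k_1t}\sum_i\rho_i^t<\infty$.

Every other index satisfies $2^{-k-1}<D_i(V)\le2^{-k}$ for some $k\ge k_1$. Then $i\in I_k$, $V\in Z(u_i,2^{-k})$, and
$$(\rho_i/D_i(V))^t\le2^t(2^k\rho_i)^t\le2^tw_{ik}.$$
These indices contribute at most $2^t\sum_{k\ge k_1}f_k(V)\le2^t\sum_kk^{-2}<\infty$. ∎

*Proof of the equivalences in Theorem 5.*

**2 ⇒ 1.** We first find one cover of $E$ that works for all exponents above $s$. Let $b_j=s+1/j$. Choose integers $1\le J_1<J_2<\cdots$ with
$$\sum_{n\ge J_j}2^{-nb_j}h^{b_j}(E\cap S_n)<2^{-j}.$$
For $J_j\le n<J_{j+1}$, cover $E\cap S_n$ by finitely many balls of radii $r\ge1$, each meeting $E\cap S_n$. Do this so that the sum of $(r/2^n)^{b_j}$ over the whole $j$th block of shells is less than $2^{-j}$. In particular, each ratio $r/2^n$ is less than $1$.

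Recentre each ball at one of its points in $E\cap S_n$ and double its radius. The resulting balls $B_i=B(x_i,r_i)$ cover $E$ outside a bounded set. Put
$$u_i=x_i/|x_i|,\qquad\rho_i=r_i/|x_i|.$$
Each $\rho_i$ is at most four times the corresponding ratio $r/2^n$. Given $a>s$, a block with $b_j\le a$ therefore contributes at most $4^a2^{-j}$ to $\sum_i\rho_i^a$. The other blocks contain only finitely many balls. So $\sum_i\rho_i^a<\infty$ for every $a>s$.

Take $\Gamma^*$ from Lemma 9, and let $V\notin\Gamma^*$ and $t>s$. For all but finitely many $i$ we have $\rho_i/D_i(V)\le1/2$. For these $i$, $D_i(V)=|\pi_Vu_i|$ and $|\pi_Vx_i|\ge2r_i$. Every point of $\pi_VB_i$ then has norm at least $|\pi_Vx_i|/2$, and Lemma 7(c) gives
$$M^t(\pi_VB_i)\le c_t\Big(\frac{2r_i}{|\pi_Vx_i|}\Big)^t=2^tc_t\Big(\frac{\rho_i}{D_i(V)}\Big)^t.$$
The right side is summable, and the part of $E$ not covered by these balls is bounded. Hence $M^t(\pi_VE)<\infty$.

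So $\operatorname{Dim}\pi_VE\le s$ outside $\Gamma^*$. Therefore $\Gamma\subset\Gamma^*$, and $\Gamma$ is $s$-thin.

**1 ⇒ 3.** Let $(u_i,\rho_i)$, $i=1,2,\dots$, witness that $\Gamma$ is $s$-thin. After discarding finitely many terms, $\rho_i\le1/4$. Put
$$B_i=B(iu_i/\rho_i,\,2i),\qquad E_0=\bigcup_iB_i.$$
Points of $B_i$ have norm at least $i/(2\rho_i)$, so $E_0$ is closed. Lemma 7(c) gives $M^a(B_i)\le c_a(4\rho_i)^a$, and hence $\operatorname{Dim}E_0\le s$.

If $V\in Z(u_i,\rho_i)$, the centre of $B_i$ projects into $B(0,i)$, so $\pi_VB_i\supset V\cap B(0,i)$. For $V\in\Gamma$ this happens for infinitely many $i$, so $\pi_VE_0=V$. Let $E$ be the union of $E_0$ and a subset of $\mathbb Z^d$ of macroscopic dimension $s$.

**3 ⇒ 2.** This holds because $\operatorname{Dim}V=m>s$. ∎

The last assertion of Theorem 5 follows from the next lemma and Proposition 12.

**Lemma 10.** *Every $s$-thin set has Hausdorff dimension at most $g+s$, where $g=m(d-m-1)$.*

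*Proof.* Let $\rho<1$ and $V\in Z(u,\rho)$. We claim that $V$ is within distance $\rho$ of an $m$-plane contained in $u^\perp$.

This is trivial if $\pi_Vu=0$. Otherwise let $v=\pi_Vu/|\pi_Vu|$ and $V_0=V\cap v^\perp$, so that $V_0\subset u^\perp$. Let $v'$ be the unit vector in the direction of $v-\langle v,u\rangle u$. It is orthogonal to $u$ and to $V_0$. The plane $W=V_0\oplus\mathbb Rv'$ lies in $u^\perp$, and
$$\|\pi_V-\pi_W\|=\sin\angle(v,v')=\langle v,u\rangle=|\pi_Vu|\le\rho.$$

The $m$-planes in $u^\perp$ form a compact smooth manifold of dimension $g$, whose isometry type does not depend on $u$. So $Z(u,\rho)$ is covered by $C\rho^{-g}$ balls of radius $2\rho$.

If $(u_i,\rho_i)$ witnesses that $\Gamma$ is $s$-thin and $a>s$, then for all large $N$,
$$\mathcal H^{g+a}_\infty(\Gamma)\le C4^{g+a}\sum_{i\ge N}\rho_i^a.$$
The right side tends to $0$, so $\dim\Gamma\le g+a$. ∎

## 6. Sharpness and the proof of Theorem 1

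Put $\ell=d-m$. For an $m\times\ell$ matrix $A$, define $L_A(x,y)=x+Ay$ on $\mathbb R^m\times\mathbb R^\ell$, and let $V_A=(\ker L_A)^\perp$. The map $A\mapsto V_A$ is a standard smooth chart of $G$, so it preserves Hausdorff dimension. Since $z-(L_Az,0)\in\ker L_A$,
$$\pi_{V_A}z=\pi_{V_A}(L_Az,0).\tag{6}$$

We use a binary-digit version of the lattice examples of Kaufman and Mattila [8]. Let $n_k=k!$. For a sequence $\beta=(\beta_k)_{k\ge2}$ in $[0,1]$, call a position $j$ *free* if $n_{k-1}<j\le\beta_kn_k$ for some $k$. Let
$$C(\beta)=\Big\{\sum_{j\text{ free}}\epsilon_j2^{-j}:\epsilon_j\in\{0,1\}\Big\}.$$
This is a compact subset of $[0,1]$. A number in place of $\beta$ denotes a constant sequence. Truncating the expansion at position $n_k$ shows that
$$\text{every point of }C(\beta)\text{ is within }2^{-n_k}\text{ of }[0,1]\cap2^{-\lfloor\beta_kn_k\rfloor-n_{k-1}}\mathbb Z.\tag{7}$$

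**Lemma 11.** *If $\beta^1_k+\dots+\beta^p_k=\sigma$ for every $k$, then $C(\beta^1)\times\dots\times C(\beta^p)$ has Hausdorff dimension $\sigma$.*

*Proof.* By (7) and $n_{k-1}=n_k/k$, the product is covered by $2^{(\sigma+o(1))n_k}$ balls of radius $\sqrt p\,2^{-n_k}$. This gives the upper bound.

Let $f(n)$ be the number of free positions up to $n$, summed over all coordinates. For $n_{k-1}\le n\le n_k$, the number of free positions of coordinate $i$ in $(n_{k-1},n]$ is at least $(\beta^i_k-1/k)(n-n_{k-1})-1$. Indeed, all these positions are free if $n\le\beta_k^in_k$, and otherwise at least $(\beta_k^i-1/k)n_k-1$ of them are. Hence
$$f(n)-f(n_{k-1})\ge(\sigma-p/k)(n-n_{k-1})-p.$$
Summing over the blocks gives $\liminf_n f(n)/n\ge\sigma$.

Choose the free digits independently and uniformly. The resulting measure gives mass $O(2^{-f(n)})$ to every ball of radius $2^{-n}$. The mass distribution principle gives the lower bound. ∎

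**Proposition 12.** *For $0\le s<m$ there is an $s$-thin set of Hausdorff dimension $m(\ell-1)+s$.*

*Proof.* Let $F=C(s/m)^m$ and $\Gamma=\{V_A:Ae_1\in F\}$. The other columns of $A$ are unrestricted, so $\dim\Gamma=s+m(\ell-1)$.

For each $k$, cover $F$ by $2^{(s+o(1))n_k}$ balls $B(c,\rho_k)$, where $\rho_k=\sqrt m\,2^{-n_k}$. For each centre $c$ put $z_c=(-c,e_1)$, so that $|z_c|\ge1$. If $Ae_1\in B(c,\rho_k)$, then (6) gives
$$|\pi_{V_A}z_c|\le|Ae_1-c|\le\rho_k.$$
So for every $k$ the sets $Z(z_c/|z_c|,\rho_k)$ cover $\Gamma$. Finally, $\sum_k2^{(s+o(1))n_k}\rho_k^a<\infty$ for all $a>s$. ∎

This completes the proof of Theorem 5.

**Proposition 13.** *Let $0<\tau\le1$ and $\tau\le\sigma<(\ell+1)\tau$. There is $E\subset\mathbb Z^d$ with $\operatorname{Dim}E=m-1+\sigma$ and*
$$\dim\{V:\operatorname{Dim}\pi_VE<m-1+\tau\}\ge(m-1)\ell+(\ell+1)\tau-\sigma.$$

*Proof.* Choose $\tau_j\to\tau$ with $\sigma/(\ell+1)\le\tau_j<\tau$. Let $\alpha=(\alpha_k)$ be a sequence with values in $\{\tau_j:j\ge1\}$ that takes each of these values infinitely often. Put $\beta_k=(\sigma-\alpha_k)/\ell\in[0,\alpha_k]$. By Lemma 11,
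$$K=C(\alpha)\times[0,1]^{m-1}\times C(\beta)^\ell$$
has dimension $m-1+\sigma$.

Let $\gamma_j=\tau_j-(\sigma-\tau_j)/\ell\in[0,1]$. Let $\Gamma_j$ consist of the planes $V_A$ such that $A$ has entries in $[0,1]$ and first row in $C(\gamma_j)^\ell$. This set is compact, and
$$\dim\Gamma_j=(m-1)\ell+\ell\gamma_j=(m-1)\ell+(\ell+1)\tau_j-\sigma.$$

Fix $V_A\in\Gamma_j$ and an index $k$ with $\alpha_k=\tau_j$. Then $\gamma_j+\beta_k=\tau_j$. For $(x,y)\in K$, the first coordinate of $L_A(x,y)$ is $x_1+\sum_iA_{1i}y_i$. By (7), it lies within $(2\ell+1)2^{-n_k}$ of the lattice
$$2^{-\lfloor\tau_jn_k\rfloor-2n_{k-1}}\mathbb Z.$$
So, for infinitely many $k$, the bounded set $L_AK$ is covered by $2^{(m-1+\tau_j+o(1))n_k}$ balls of radius $O(2^{-n_k})$. By (6),
$$\dim\pi_{V_A}K\le\dim L_AK\le m-1+\tau_j.$$
Apply Theorem 3 with $\Gamma=\bigcup_j\Gamma_j$ and $t=m-1+\tau$. ∎

*Proof of Theorem 1.* Take $K$ from Theorem 2.

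Suppose $s<m$. If $\operatorname{Dim}\pi_VE<s$, then $\dim\pi_VK<s$. By (A), these planes form a set of dimension at most $m(d-m)-(m-s)$. By Theorem 5, the planes with $\operatorname{Dim}\pi_VE>s$ form a set of dimension at most $m(d-m-1)+s$, which is the same number. This proves (2). The bound is less than $\dim G$, so $\mathcal E$ is null. Proposition 12 and Theorem 5 give a set attaining equality.

Suppose $s\ge m$. Then
$$\mathcal E=\{V:\operatorname{Dim}\pi_VE<m\}\subset\{V:\dim\pi_VK<m\},$$
which is null by (A). The bound (2) is trivial for $s=m$. For $s>m$, it follows from (A) and the inclusions
$$\mathcal E\subset\{V:M^m(\pi_VE)<\infty\}\subset\{V:\mathcal H^m(\pi_VK)=0\}.$$
For $m\le s<d$, Proposition 13 with $\tau=1$ and $\sigma=s-m+1$ gives a set with $\dim\mathcal E\ge m\ell-(s-m)$, so equality is attained.

Finally, $K\subset\pi_VK+V^\perp$ implies $\dim\pi_VK\ge s-\ell$ for every $V$. For $s=d$ this shows that $\mathcal E$ is empty. ∎

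*Proof of Corollary 6.* Ren and Wang [11, Theorem 1.2] proved that a Borel set $K\subset\mathbb R^2$ of dimension $s$ satisfies
$$\dim\{V:\dim\pi_VK<t\}\le\max\{2t-s,0\}\qquad\text{for }0\le t\le\min\{s,1\}.$$
Theorem 2 transfers this bound to $E$. When $2t>s$, it is attained by Proposition 13 with $\tau=t$ and $\sigma=s$. When $2t\le s$, the bound is $0$ and is trivially attained. The second bound and its sharpness are the case $d=2$ of Theorem 5. ∎

## 7. Two further consequences

The two kinds of exceptional planes behave differently with respect to Baire category.

**Corollary 14.** *For every $E\subset\mathbb R^d$, the set $\{V:\operatorname{Dim}\pi_VE<\min\{\operatorname{Dim}E,m\}\}$ is meagre. On the other hand, there is a closed $E$ with $\operatorname{Dim}E=0$ such that $\pi_VE=V$ for a comeagre set of $V$.*

*Proof.* The first set is empty if $\operatorname{Dim}E=0$. Otherwise, by Theorem 3 and (A), it is covered by countably many compact null sets, and these are nowhere dense.

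For the second claim, take a dense sequence $(V_i)$ in $G$ and unit vectors $u_i\perp V_i$. The set $\limsup_i\{V:|\pi_Vu_i|<2^{-i}\}$ is a dense $G_\delta$ and is $0$-thin. Apply Theorem 5. ∎

For restricted families of projections, a threshold appears that has no counterpart for Hausdorff dimension. Let $d\ge3$, and let $V_\theta$ be the line spanned by $(1,\theta,\dots,\theta^{d-1})$, for $\theta\in[0,1]$. A case of the main theorem of Gan, Guo and Wang [6] says that every compact $K\subset\mathbb R^d$ satisfies $\dim\pi_{V_\theta}K=\min\{\dim K,1\}$ for almost every $\theta$.

**Corollary 15.** *Let $E\subset\mathbb R^d$ and $s=\operatorname{Dim}E$. Then $\operatorname{Dim}\pi_{V_\theta}E\ge\min\{s,1\}$ for almost every $\theta$. Equality holds almost everywhere if $s<1/(d-1)$ or $s\ge1$.*

*For each $s\in[1/(d-1),1)$, there is a closed $E$ with $\operatorname{Dim}E=s$ and $\pi_{V_\theta}E=V_\theta$ for every $\theta\in[0,1]$.*

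*Proof.* The inequality follows from Theorem 2 and [6]. Equality for $s\ge1$ is then immediate.

For a unit vector $u$, let $p_u(\theta)=\langle u,(1,\theta,\dots,\theta^{d-1})\rangle$. Then
$$d^{-1/2}|p_u(\theta)|\le|\pi_{V_\theta}u|\le|p_u(\theta)|.$$
The Remez inequality says that if a polynomial $p$ of degree at most $d-1$ satisfies $|p|\le\varepsilon$ on a subset of $[0,1]$ of measure $\eta>0$, then $\sup_{[0,1]}|p|\le(4/\eta)^{d-1}\varepsilon$. Also, $\sup_{[0,1]}|p_u|$ is bounded below uniformly over unit vectors $u$. Hence $\{\theta:V_\theta\in Z(u,\rho)\}$ has measure $O(\rho^{1/(d-1)})$.

If $s<1/(d-1)$, the Borel–Cantelli lemma now shows that an $s$-thin set contains $V_\theta$ only for a null set of $\theta$. Theorem 5 gives $\operatorname{Dim}\pi_{V_\theta}E\le s$ almost everywhere.

For the last claim, take $k\geq1$ and $\theta_0\in2^{-k}\mathbb Z\cap[0,1]$. The coefficient vector of $(\theta-\theta_0)^{d-1}$ has norm at least $1$; let $u$ be its normalisation. Then $V_\theta\in Z(u,2^{-k(d-1)})$ whenever $|\theta-\theta_0|\le2^{-k}$. So for every $k$, the whole family $\{V_\theta\}$ is covered by $2^k+1$ such sets. It is therefore $s$-thin for every $s\ge1/(d-1)$, and Theorem 5 applies. ∎

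## References

[1] M. T. Barlow and S. J. Taylor, *Defining fractal subsets of $\mathbb Z^d$*, Proc. London Math. Soc. (3) 64 (1992), 125–152.

[2] P. Cholak, M. Csörnyei, N. Lutz, P. Lutz, E. Mayordomo and D. M. Stull, *Bounding the dimension of exceptional sets for orthogonal projections*, arXiv:2411.04959.

[3] L. Daw and S. Seuret, *Potential method and projection theorems for macroscopic Hausdorff dimension*, arXiv:2203.06954.

[4] R. O. Davies, *Subsets of finite measure in analytic sets*, Indag. Math. 14 (1952), 488–489.

[5] D.-J. Feng, E. Järvenpää, M. Järvenpää and V. Suomala, *Dimensions of random covering sets in Riemann manifolds*, Ann. Probab. 46 (2018), 1542–1596; arXiv:1508.07881.

[6] S. Gan, S. Guo and H. Wang, *A restricted projection problem for fractal sets in $\mathbb R^n$*, arXiv:2211.09508.

[7] D. Glasscock, *Marstrand-type theorems for the counting and mass dimensions in $\mathbb Z^d$*, arXiv:1406.2589.

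[8] R. Kaufman and P. Mattila, *Hausdorff dimension and exceptional sets of linear transformations*, Ann. Acad. Sci. Fenn. Ser. A I Math. 1 (1975), 387–392.

[9] J. Li and L. Xi, *Projection theorems for macroscopic intermediate dimensions*, arXiv:2610.04395.

[10] P. Mattila, *Fourier Analysis and Hausdorff Dimension*, Cambridge University Press, 2015.

[11] K. Ren and H. Wang, *Furstenberg sets estimate in the plane*, arXiv:2308.08819.
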